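\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Zl}{\mathbb Z_{(p)}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
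\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\id}{\mathsf{id}}

\title{Phantom categories with periodic Serre functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

A smooth and proper DG category can be non-zero and yet invisible to
all additive invariants. This was not expected: A.~Kuznetsov had
conjectured that Hochschild homology detects every admissible
subcategory of the derived category of a smooth projective variety
\cite{Ku1}. The conjecture was disproved in \cite{BBS}. Categories
whose Grothendieck group vanishes as well, the {\em phantoms}, were
found in \cite{BBKS} and \cite{GO}, and later even on a rational
surface \cite{Kr}.

One class of categories is immune. If the Serre functor $S$ is a
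shift, then Hochschild homology is a shift of Hochschild cohomology,
and the latter contains a unit \cite{Ku2}. Next to these Calabi-Yau
categories stand the {\em fractional} Calabi-Yau categories, where
only a power $S^n$ is a shift. For them, the unit gives a class in
Hochschild homology with coefficients in $S^{-1}$, and it is not clear
that this has any bearing on additive invariants. Can such a category
be a phantom? We know of no result in the literature in either
direction.

\medskip

We show that the answer depends on the arithmetic of the smallest such
$n$, which we call the period. We work in characteristic $0$, with
both $\Z$-graded and $\Z/2$-graded DG categories. By a phantom we mean
a non-zero smooth proper category whose identity functor has class $0$
in the Grothendieck group of endofunctors. The results are these.
\begin{itemize}
\item If the period is a prime power, the category is not a
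  phantom. This holds for both gradings, and no geometric origin is
  assumed.
\item Every integer $n>1$ which is not a prime power is the period of
  a $\Z/2$-graded phantom.
\item Every integer $n>1$ is the period of a non-zero $\Z/2$-graded
  category with zero Hochschild homology.
\end{itemize}
This settles the question for $\Z/2$-graded categories. For
$\Z$-graded ones we fall short of a complete answer: we exclude prime
power periods, but we do not know whether the other periods occur.

\medskip

The pattern is familiar from topology. A periodic map of prime power
order on a Euclidean space has a fixed point, by Smith theory, and for
other orders this can fail \cite{CF}. Our positive result is a theorem
of this kind: on a phantom, an autoequivalence of prime power order
has zero trace. The third item above shows that Hochschild homology
alone cannot prove it. One has to use information at the prime $p$
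which divides the period, and at this prime the category may have
arbitrarily bad reduction. Our main task is to control the resulting
denominators. We do this in Witt vectors of length $s$. The
denominators cost a power of the Bott element whose exponent is linear
in $s$, while the relevant valuation of the Bott element decreases
exponentially.

Several ideas come from elsewhere. Obtaining a phantom from torsion of
coprime orders is the method of Gorchinskiy and Orlov \cite{GO}.
Approximating $p$-torsion objects by $\Z/p^m$-modules, so that
$p$-adic trace methods apply to rational categories, is the idea
behind the refined invariants of Efimov and Scholze, see \cite{Ef} and
\cite{MW}; we only need one fixed $m$. That $K(1)$-local $K$-theory
should see Hochschild homology is in line with Blanc's lattice
conjecture \cite{Bl}, and with the non-commutative $p$-adic Hodge
theory proposed by Petrov and Vologodsky and by Scholze. The two deep
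$K$-theoretic inputs are theorems of \cite{BCM} and \cite{CMNN}.

\medskip

Section~\ref{rec} fixes the terminology, states the main theorem, and
lists the results that we quote. Section~\ref{lg} constructs the
examples. Section~\ref{witt} contains the estimate in Witt vectors,
and Section~\ref{smith} applies it to autoequivalences of prime power
order; these two sections are independent of Section~\ref{lg}.
Section~\ref{disc} says what is left open.

\section{Recollection on traces.}\label{rec}

A {\em category} is a small idempotent-complete stable
$\infty$-category. Categories linear over a commutative DG ring are
the same as DG categories over it up to Morita equivalence. All
functors and tensor products are derived.

Let $k$ be a field of characteristic $0$, and let
$\Lambda_k=k[u,u^{-1}]$, with $u$ of homological degree $2$. A
category $\A$ is {\em saturated} if it is smooth and proper either
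over $k$ (the $\Z$-graded case) or over $\Lambda_k$ (the $\Z/2$-graded
case). Then $\A=\Perf(A)$ for a DG algebra $A$. This algebra is
compact, that is, it is a homotopy retract of a DG algebra built from
finitely many cells (\cite{TV}, \cite[7.3.5]{Lu}). Moreover, $\A$
comes from a smooth and proper category over $B$, respectively
$B[u,u^{-1}]$, for some finitely generated $\Q$-algebra $B\subset k$
(\cite{To}, \cite[Section 2]{Ma}).

The linear endofunctors of a saturated category form a monoidal
category $\End(\A)\cong\A^{opp}\otimes\A$. The ring $K_0(\End(\A))$
acts on every additive invariant of $\A$. For $F\in\End(\A)$, we
denote by $\tr(F)$ the Hochschild complex of $\A$ over the base with
coefficients in the bimodule $\Hom(-,F-)$. This is the basic example
of a trace functor in the sense of \cite{Ka}. The Hochschild homology
$HH_*(\A)$ is the homology of $\tr(\id)$. The Serre functor $S$ is
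inverse to the bimodule dual of the diagonal, so that
\begin{equation}\label{serre}
H_*(\tr(S^{-1}))\cong HH^{-*}(\A).
\end{equation}
In particular, $\tr(S^{-1})\neq0$ whenever $\A\neq0$.

\begin{defn}
A saturated category $\A\neq0$ is a {\em phantom} if $[\id]=0$ in
$K_0(\End(\A))$. The {\em period} of $\A$ is the least $n\geq1$ such
that $S^n$ is isomorphic to a shift in $\End(\A)$, if such $n$ exists.
\end{defn}

For admissible subcategories on smooth projective varieties, these are
the universal phantoms of \cite{GO}. Here is our main result.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item[{\rm(i)}] Let $\A\neq0$ be a saturated category, $\Z$-graded or
  $\Z/2$-graded, whose period is a power of a prime $p$. Then $[\id]$
  is not divisible by $p$ in $K_0(\End(\A))$. In particular, $\A$ is
  not a phantom.
\item[{\rm(ii)}] Let $k$ be algebraically closed. For every $n>1$,
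  there is a $\Z/2$-graded saturated category $\PP\neq0$ of period $n$
  with $HH_*(\PP)=0$. If $n$ is not a prime power, $\PP$ can be chosen
  to be a phantom.
\end{enumerate}
\end{theorem}

The rest of this section is needed only for (i). Fix a prime $p$. We
write $K$ for non-connective algebraic $K$-theory, $N^\wedge$ for the
$p$-completion of a spectrum $N$, and $L_{K(1)}$ for the
$K(1)$-localization at $p$.

For every $s\geq1$, let $TR^s$ be the genuine fixed points of
topological Hochschild homology $THH$ under the cyclic group
$C_{p^{s-1}}$. This is a lax symmetric monoidal localizing invariant
of categories, and it receives a multiplicative trace map from $K$
(\cite{BM}, \cite{BGT}). We have $TR^1=THH$, and exact triangles
\begin{equation}\label{fund}
THH(\C)_{hC_{p^s}}\longrightarrow TR^{s+1}(\C)
\overset{R}{\longrightarrow}TR^s(\C)
\end{equation}
with multiplicative restriction maps $R$. For a commutative ring $B$,
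the ring $\pi_0TR^s(B)$ is the ring $W_s(B)$ of $p$-typical Witt
vectors of length $s$, and $R^{s-1}:W_s(B)\to B$ takes the initial
component \cite{HM}.

For a $\Zl$-linear category $\C$, we write $\C_\Q=\C\otimes\Q$.

\begin{lemma}\label{rat}
For any $\Zl$-linear category $\C$, we have $TR^s(\C)[1/p]\cong
TR^s(\C_\Q)$. The map $R^{s-1}:TR^s(\C_\Q)\to THH(\C_\Q)$ is
surjective on homotopy groups.
\end{lemma}

\begin{proof}
The first claim is clear for $THH$, and follows for all $s$ by
induction from \eqref{fund}. The composition of the first map in
\eqref{fund} with the forgetful map $TR^{s+1}\to THH$ is the
transfer. For a rational spectrum, the transfer is injective on
homotopy groups. Therefore $R$ is surjective.
\end{proof}

Let $O$ be the ring of integers in $\Cp$, let $v$ be the valuation
with $v(p)=1$, and choose compatible primitive roots of unity
$\zeta_{p^s}\in O$. We will use four known results.
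\begin{enumerate}
\item[(A)] The ring spectrum $K(O)^\wedge$ is the $p$-completed
  connective complex $K$-theory spectrum. Its homotopy ring is
  $\Z_p[\beta]$, where $\beta$ is the Bott element of degree $2$
  (Suslin, Nizio{\l}; see \cite{HN}).
\item[(B)] We have $\pi_*TR^s(O)^\wedge=W_s(O)[\alpha_s]$ with
  $\alpha_s$ of degree $2$, and the trace of $\beta$ is
  $([\zeta_{p^s}]-1)\alpha_s$, where $[-]$ is the Teichm\"uller
  representative. For odd $p$ this is due to Hesselholt \cite{He}.
  For all $p$ it follows from the computations for perfectoid rings
  in \cite[Section 6]{BMS} and \cite{HN}.
\item[(C)] $L_{K(1)}K(\Z/p^m)=0$ for every $m\geq1$ \cite{BCM}.
\item[(D)] If a finite $p$-group $G$ acts on a $\Q$-linear category
  $\C$, then $L_{K(1)}K(\C^{hG})\cong(L_{K(1)}K(\C))^{hG}$
  \cite{CMNN}.
\end{enumerate}
Note that for a $K(O)$-module $N$, the spectrum $N/p=N^\wedge/p$ is a
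module over $K(O)^\wedge$, so that $\beta$ acts on it.

\begin{lemma}\label{bott}
If $N$ is a $K(O)$-module and $L_{K(1)}N=0$, then every element of
$\pi_*(N/p)$ is killed by a power of $\beta$.
\end{lemma}

\begin{proof}
The spectrum $N^\wedge[\beta^{-1}]$ is a colimit of shifts of
$N^\wedge$, so it is $K(1)$-acyclic. By (A) it is a module over
periodic complex $K$-theory, and for such modules, $K(1)$-localization
is $p$-completion. Thus $(N/p)[\beta^{-1}]=0$.
\end{proof}

\section{Twisted Landau-Ginzburg models.}\label{lg}

In this section $k$ is algebraically closed. Write $n=a_1\cdots a_r$
with pairwise coprime $a_i>1$, and choose primitive $a_i$-th roots of
unity $\zeta_i$. Take an elliptic curve $\wt E$ with a point $t$ of
order $n$. Let the generator of $\Z/n$ act on $\wt E\times\mathbb A^r$
by
$$
(e,x_1,\dots,x_r)\mapsto(e+t,\zeta_1x_1,\dots,\zeta_rx_r).
$$
The action is free. The quotient $X$ is the total space of a sum
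$L_1\oplus\dots\oplus L_r$ of line bundles on $E=\wt E/\langle
t\rangle$, and $L_i$ has order exactly $a_i$ in $\Pic(E)$. We use the
same letter for a line bundle on $E$ and its pullback to $X$, so that
$x_i$ is a section of $L_i$. The function
$$
W=x_1^{a_1}+\dots+x_r^{a_r}
$$
descends to $X$, and its critical locus is supported on the zero
section $E\subset X$.

Let $\PP=\MF(X,W)$ be the idempotent-complete category of matrix
factorizations of $W$. Since $X$ is smooth and the critical locus is
proper, $\PP$ is saturated (\cite{Pr}, \cite{LS}). We will use the
standard pullbacks, proper pushforwards and tensor products for matrix
factorizations, and the fact that $\MF$ vanishes when the zero fiber
of the potential is smooth \cite{Or}. For two matrix factorizations
$M$, $M'$, the $2$-periodic complexes of vector bundles
$\mathcal Hom(M,M')$ and $\mathcal Hom(M',M)$ are dual to each other
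and acyclic outside $E$. Thus Grothendieck duality gives the usual
formula
\begin{equation}\label{omega}
S\cong-\otimes\omega_X[r+1],\qquad
\omega_X\cong(L_1\otimes\dots\otimes L_r)^{-1}.
\end{equation}

\begin{prop}\label{nilp}
Each of the integers $a_i$ is nilpotent in the ring $K_0(\End(\PP))$.
\end{prop}

\begin{proof}
Fix $i$, and write $a$, $\zeta$, $x$, $L$ for $a_i$, $\zeta_i$, $x_i$,
$L_i$. Let $\gamma$ be the automorphism of $X$ which multiplies $x$ by
$\zeta$ and fixes the other coordinates. Let $g$ and $\lambda$ be the
classes of $\gamma^*$ and $-\otimes L^{-1}$ in $K_0(\End(\PP))$. They
commute, since $\gamma$ is an automorphism over $E$. We claim that
\begin{equation}\label{three}
(\lambda-1)^2=0,\qquad(g-1)^2=0,\qquad\sum_{j=0}^{a-1}\lambda^jg^j=0.
\end{equation}
The first relation holds already in $K_0(E)$.

For the second, note that $\wt E$ acts on $X$ by translations and
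preserves $W$. Translation by $-t$ multiplies each $x_l$ by
$\zeta_l$. Since the $a_l$ are pairwise coprime, $\gamma$ is the
translation by some multiple $t'$ of $t$. Let $\mu,\pi:\wt E\times
X\to X$ be the action and the projection. The formula
$$
\Phi_F(M)=\pi_*(F\otimes\mu^*M)
$$
defines an exact functor $\Phi:\Perf(\wt E)\to\End(\PP)$, which sends
the skyscraper sheaf $\OO_e$ to the pullback under translation by
$e$. By Abel's theorem, $[\OO_{2t'}]-2[\OO_{t'}]+[\OO_0]=0$ in
$K_0(\wt E)=\Z\oplus\Pic(\wt E)$. Applying $\Phi$, we get $(g-1)^2=0$.

For the third, let $X'$ be the total space of $\bigoplus_{l\neq
i}L_l$, and let $f:X\to\mathbb A^1\times X'$ be the finite flat map
which replaces $x$ with $y=x^a$. Then $W$ is the pullback of
$y+\sum_{l\neq i}x_l^{a_l}$. This function has no critical points, so
its category of matrix factorizations is zero. Hence $f^*f_*=0$ in
$\End(\PP)$.

On the other hand, let $D$ be the fiber product of $f$ with itself,
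with projections $q,q':D\to X$. Then $f^*f_*\cong q'_*q^*$. The scheme
$D$ is the divisor in $X\times_{X'}X$ given by $\sigma_0\cdots
\sigma_{a-1}=0$, where $\sigma_j=x-\zeta^jx'$ is a section of $L$. The
ideals generated by $\sigma_0\cdots\sigma_{j-1}$ filter $\OO_D$, with
quotients $L^{-j}\otimes\OO_{\Gamma_j}$, where
$\Gamma_j=\{\sigma_j=0\}$ is the graph of $\gamma^j$. Therefore
$f^*f_*$ is an iterated extension of the functors
$L^{-j}\otimes(\gamma^j)^*$, $0\leq j<a$. This proves \eqref{three}.

In the commutative subring generated by $g$ and $\lambda$, the ideal
$(g-1,\lambda-1)$ is nilpotent, and the third relation shows that it
contains $a$.
\end{proof}

\begin{lemma}\label{period}
The category $\PP$ is non-zero, and its period is $n$.
\end{lemma}

\begin{proof}
Let $M$ be the tensor product of the factorizations
$L_i^{-1}\rightleftarrows\OO_X$ with maps $x_i$ and $x_i^{a_i-1}$. Its
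restriction to the zero section has zero differential:
$$
M|_E=\bigoplus_{I\subset\{1,\dots,r\}}L_I^{-1}[\,|I|\,],\qquad
L_I=\bigotimes_{i\in I}L_i.
$$
In particular, $M$ is non-zero over every non-empty open subset of
$E$.

The $L_i$ generate a subgroup $\prod\Z/a_i\subset\Pic(E)$, and their
product has order $n$. By \eqref{omega}, it suffices to show that for
a non-trivial $L$ in this subgroup, $-\otimes L$ is isomorphic neither
to $\id$ nor to $[1]$.

Suppose that it is isomorphic to $\id$. By the Krull-Schmidt theorem
on $E$, multiplication by $L$ permutes the distinct line bundles
$L_I^{-1}$ and preserves the parity of $|I|$. These line bundles form
the subset $\prod\{0,-1\}\subset\prod\Z/a_i$. A translation preserving
this subset is trivial in each factor with $a_i>2$. At most one $a_i$
is equal to $2$, so $L=L_i$ for that $i$. But multiplication by this
$L_i$ changes the parity, a contradiction.

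Suppose that it is isomorphic to $[1]$. A rational section of $L$
gives maps $\OO_E\gets\OO_E(-Z)\to L$ which are invertible over some
non-empty open $U\subset E$. Let $\PP'$ be the quotient of $\PP$ by
the objects which vanish over $U$. Then $\PP'\neq0$, and $-\otimes L$
induces the identity functor of $\PP'$. So $\id\cong[1]$ on $\PP'$,
and the graded-commutative $\Q$-algebra $HH^*(\PP')$ has an invertible
odd element. Its square is zero, so $\PP'=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(ii)}]
By Lemma~\ref{period}, $\PP$ is non-zero and has period $n$. By
Proposition~\ref{nilp}, a power of $a_1$ kills the $k$-vector space
$HH_*(\PP)$, which is therefore zero. If $n$ is not a prime power,
choose the factorization with $r=2$. Then the coprime integers $a_1$
and $a_2$ are both nilpotent in $K_0(\End(\PP))$, so this ring is
zero.
\end{proof}

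For instance, $n=6$ gives a phantom on a threefold, with the potential
$x_1^2+x_2^3$.

\section{An estimate in Witt vectors.}\label{witt}

Fix a prime $p$. The goal of this section is the following.

\begin{prop}\label{key}
Let $\Y$ be a saturated category over $\Lambda_\Q$, and assume that
$L_{K(1)}K(\End(\Y)\otimes_\Q\Cp)=0$. Then $HH_*(\Y)=0$.
\end{prop}

Let $\Lambda=\Zl[u,u^{-1}]$. We cannot expect $\Y$ to have a smooth
and proper model over $\Lambda$. It is enough to make its duality
pairing integral.

\begin{lemma}\label{lattice}
For any saturated category $\Y$ over $\Lambda_\Q$, there exist
$\Lambda$-linear categories $\M$, $\N$ and linear functors
$$
\ev:\M\otimes_\Lambda\N\to\Perf(\Lambda),\qquad
i:\Y\to\M_\Q,\qquad j:\Y^{opp}\to\N_\Q
$$
such that $\ev_\Q\circ(i\otimes j)$ is isomorphic to the duality
pairing $\Y\otimes_{\Lambda_\Q}\Y^{opp}\to\Perf(\Lambda_\Q)$.
\end{lemma}

\begin{proof}
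Identify $\Y$ and $\Y^{opp}$ with perfect right and left modules over
a DG algebra $A$, so that the pairing is $-\otimes_A-$. Since $A$ is
compact, its identity map factors up to homotopy as $A\to A_1\to A$,
where $A_1=\Lambda_\Q\langle z_1,\dots,z_l\rangle$ is free as a graded
algebra, and each $dz_\nu$ involves only the preceding generators.

As a left $A_1$-module, $A$ is perfect over $\Lambda_\Q$. Since $A_1$
is cofibrant, this module is quasiisomorphic to an $A_1$-module $V$
which is free of finite rank over $\Lambda_\Q$ and has zero
differential. Choose a homogeneous basis, and let $V_0\subset V$ be
its span over $\Lambda$. Multiply $z_1,\dots,z_l$, in this order, by
powers of $p$ so large that each $z_\nu$ preserves $V_0$ and each
$dz_\nu$ has coefficients in $\Lambda$. Then
$A_0=\Lambda\langle z_1,\dots,z_l\rangle$ is a DG algebra with
$A_0\otimes\Q=A_1$, and $V_0$ is a left $A_0$-module.

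Let $\M$ be the category of perfect right $A_0$-modules, let $\N$ be
the thick subcategory of left $A_0$-modules generated by $V_0$, and
let $\ev$ be $-\otimes_{A_0}-$. The algebra $A_0$ has finitely many
cells, so it is smooth over $\Lambda$. Hence $V_0$, being perfect over
$\Lambda$, is perfect over $A_0$. Its derived endomorphisms therefore
commute with rationalization, and $\N_\Q$ is the thick subcategory of
left $A_1$-modules generated by $V$. Take for $i$ the extension of
scalars along $A\to A_1$, and for $j$ the restriction along $A_1\to
A$. The composition of these two maps is homotopic to the identity,
which gives the required isomorphism.
\end{proof}

Next, we remove the variable $u$ by taking a residue. The kernel of
the localization $\Perf(\Zl[u])\to\Perf(\Lambda)$ is generated by the
module $\Zl$, so it has a forgetful functor to $\Perf(\Zl)$. For any
localizing invariant $F$ of $\Zl$-linear categories, the boundary map
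followed by this functor gives a map
$$
\partial:F(\Lambda)\to F(\Zl)[1],
$$
natural in $F$. If $F$ is lax monoidal, we obtain a
$\pi_*F(\Zl)$-bilinear pairing
\begin{equation}\label{pair}
\pi_aF(\M)\times\pi_bF(\N)\to\pi_{a+b-1}F(\Zl),\qquad
\langle x,y\rangle=\partial\ev_*(x\cdot y).
\end{equation}
The same construction over $\Q$ pairs $F(\Y)$ with $F(\Y^{opp})$. By
Lemma~\ref{lattice}, it agrees via $i$ and $j$ with the pairing of
$F(\M_\Q)$ and $F(\N_\Q)$.

\begin{lemma}\label{res}
If $HH_*(\Y)\neq0$, then there are $x_0\in\pi_aTHH(\Y)$ and
$y_0\in\pi_{1-a}THH(\Y^{opp})$, for some $a$, with $\langle
x_0,y_0\rangle=1\in\Q$.
\end{lemma}

\begin{proof}
Let $H=THH(\Lambda_\Q)$. Its homotopy ring is
$\Q[u,u^{-1}]\otimes\Q[\delta]/\delta^2$, where $\delta=u^{-1}du$ has
degree $1$. The class of the torsion module $\Q[u]/u$ vanishes in
$THH_0(\Q[u])$, since this module is the cone of a map
$\Q[u][2]\to\Q[u]$. So this class is a boundary. The forgetful functor
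sends it to $1$, and we conclude that $\partial\delta\neq0$. Therefore
$\partial$ induces an equivalence of $H$-modules
$H\cong\Hom_\Q(H,\Q[1])$.

The functor $THH$ is symmetric monoidal from $\Lambda_\Q$-linear
categories to $H$-modules, and $\Y^{opp}$ is dual to $\Y$. Thus
$$
THH(\Y^{opp})\cong\Hom_H(THH(\Y),H)\cong\Hom_\Q(THH(\Y),\Q[1]),
$$
and the pairing is non-degenerate. Finally $THH(\Y)\neq0$, because
$HH_*(\Y)$ is the homology of $THH(\Y)\otimes_H\Lambda_\Q$.
\end{proof}

We now come to the denominators. For a $\Zl$-linear category $\C$,
write $\C_O=\C\otimes O$ and
$$
T^s(\C)=TR^s(\C_O)^\wedge.
$$
This is a lax monoidal localizing invariant with values in
$K(O)^\wedge$-modules. By Lemma~\ref{rat}, we have a natural
multiplicative map
\begin{equation}\label{comp}
\pi_*TR^s(\C_\Q)=\pi_*TR^s(\C)[1/p]\longrightarrow\pi_*T^s(\C)[1/p].
\end{equation}

\begin{lemma}\label{denom}
Let $\B$ be a $\Zl$-linear category, and let $e\in K_0(\B_\Q)$ be a
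class whose image in $\pi_0(K(\B_\Q\otimes_\Q\Cp)/p)$ is killed by a
power of $\beta$. Let $\varepsilon_s\in\pi_0T^s(\B)[1/p]$ be the image
of the trace of $e$ under \eqref{comp}. Then there are integers
$a,b\geq0$ such that for every $s\geq1$, we have
$$
\beta^{a+bs}\varepsilon_s=pz_s\quad\text{in }\pi_*T^s(\B)[1/p]
$$
for some $z_s\in\pi_{2(a+bs)}T^s(\B)$.
\end{lemma}

\begin{proof}
Let $\D_m$ be the bounded derived category of finite
$\Z/p^m$-modules. The colimit of the categories $\D_m$ under
restriction of scalars is the category of $p$-torsion perfect
complexes over $\Zl$. Indeed, all these categories are generated by
$\F_p$. For $m\geq2$, the standard periodic resolutions show that the
transition map on $\Ext^l_{\Z/p^m}(\F_p,\F_p)$ is zero for $l\geq2$,
while for $l\leq1$ these groups agree with $\Ext^l_\Z(\F_p,\F_p)$.

For any invariant $F$, set
$$
F^{(m)}(\C)=\Cone\bigl(F(\C\otimes\D_m)\to F(\C)\bigr).
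$$
Since $K$ is localizing and commutes with filtered colimits,
$K(\C_\Q)$ is the colimit of the spectra $K^{(m)}(\C)$. Thus $e$ lifts
to a class $e'\in\pi_0K^{(m)}(\B)$ for some $m$. Likewise
$K(\B_\Q\otimes_\Q\Cp)/p$ is the colimit of $K^{(m)}(\B_O)/p$. After
increasing $m$, we may therefore assume that $\beta^ae'$ vanishes in
$\pi_{2a}(K^{(m)}(\B_O)/p)$ for some $a$. This means that
\begin{equation}\label{w}
\beta^ae'=pw,\qquad w\in\pi_{2a}K^{(m)}(\B_O)^\wedge.
\end{equation}
From now on $m$ is fixed.

The ring spectrum $K(O/p^m)$ is an algebra over $K(\Z/p^m)$. By (C)
and Lemma~\ref{bott}, some power $\beta^c$ is divisible by $p$ in
$\pi_*K(O/p^m)^\wedge$. Put $b=cm$. Neither $a$ nor $b$ depends on
$s$.

The group $W_s(O/p^m)$ has a filtration with $s$ quotients isomorphic
to $O/p^m$, so $p^{ms}=0$ in the ring $\pi_*T^s(\Z/p^m)$. Since
$\beta^{bs}=(\beta^c)^{ms}$ is divisible by $p^{ms}$, it is also zero
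in this ring. The category $\B\otimes\D_m$ is linear over $\Z/p^m$.
Therefore
$$
p^{ms}\text{ and }\beta^{bs}\text{ both annihilate }
\pi_*T^s(\B\otimes\D_m).
$$
Consider the map $\pi_*T^s(\B)\to\pi_*(T^s)^{(m)}(\B)$. By the long
exact sequence, it becomes bijective after inverting $p$, and its
image contains all multiples of $\beta^{bs}$. Let $z_s$ be a preimage
of the trace of $\beta^{bs}w$.

It remains to identify the trace of $e'$ with $\varepsilon_s$ after
inverting $p$. In the diagram
$$
TR^s(\B)\to(TR^s)^{(m)}(\B)\to TR^s(\B_\Q),
$$
the first map becomes an equivalence after inverting $p$, for the same
reason as above, and so does the composition, by Lemma~\ref{rat}. The
second map sends the trace of $e'$ to the trace of $e$, by naturality.
This gives the identification, and \eqref{w} now yields
$\beta^{a+bs}\varepsilon_s=pz_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
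Assume that $HH_*(\Y)\neq0$. Take $\M$, $\N$, $i$, $j$ from
Lemma~\ref{lattice}, and let $\B=\N\otimes_\Lambda\M$. The pairing
$\ev$ gives a functor
$$
\ev\otimes\id:\M\otimes_\Lambda\B\to\M.
$$
We denote the induced products on invariants by $*$. Let
$e\in K_0(\B_\Q)$ be the class of the image of the identity functor
under $j\otimes i:\End(\Y)\to\B_\Q$. By Lemma~\ref{lattice} and the
duality between $\Y$ and $\Y^{opp}$, the endofunctor of $\M_\Q$
defined by this object, composed with $i$, is isomorphic to $i$.
Hence the trace of $e$ acts as the identity on the image of
$i_*:\pi_*TR^s(\Y)\to\pi_*TR^s(\M_\Q)$.

By our hypothesis and Lemma~\ref{bott}, the class $e$ satisfies the
assumption of Lemma~\ref{denom}. Let $a$ and $b$ be the resulting
constants, and fix $s$ so large that
\begin{equation}\label{choice}
d:=a+bs<p^{s-1}(p-1).
\end{equation}

Take $x_0$, $y_0$ from Lemma~\ref{res}. By Lemma~\ref{rat}, they lift
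to $TR^s(\Y)$ and $TR^s(\Y^{opp})$. Apply $i_*$ and $j_*$ to the
lifts. After multiplication by a power of $p$, the resulting classes
come from some $x\in\pi_*TR^s(\M)$ and $y\in\pi_*TR^s(\N)$. The
pairing commutes with $R$, so the Witt vector
$$
\eta=\langle x,y\rangle\in W_s(\Zl)
$$
has non-zero initial component $\eta_0$. Keep the letters $x$, $y$ for
the images of these classes in $T^s$. We have $x*\varepsilon_s=x$ in
$\pi_*T^s(\M)[1/p]$.

Define classes $x^{(l)}\in\pi_*T^s(\M)$ by $x^{(0)}=x$ and
$x^{(l+1)}=x^{(l)}*z_s$. Since $pz_s=\beta^d\varepsilon_s$, induction
on $l$ gives $p^lx^{(l)}=\beta^{dl}x$ after inverting $p$. Pair this
equality with $y$. By (B), $\langle x^{(l)},y\rangle=
\theta_l\alpha_s^{dl}$ for some $\theta_l\in W_s(O)$, and
$$
p^l\theta_l=([\zeta_{p^s}]-1)^{dl}\eta\quad\text{in }W_s(O)[1/p].
$$
Now take initial components, and then valuations. We get
$$
l\leq\frac{dl}{p^{s-1}(p-1)}+v(\eta_0)
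$$
for every $l\geq0$. Since $v(\eta_0)$ is finite and does not depend on
$l$, this contradicts \eqref{choice}.
\end{proof}

\section{Autoequivalences of prime power order.}\label{smith}

To apply Proposition~\ref{key} to the trace of an autoequivalence, we
turn this trace into a part of the Hochschild homology of another
category.

\begin{lemma}\label{cross}
Let $\A$ be a saturated category over $\Lambda_\Q$, and let $g$ be an
autoequivalence with $g^q\cong\id$. Then $G=\Z/q^2$ acts on $\A$, with
a generator acting by $g$. The crossed product $\Y=\A\rtimes G$ is
saturated, $\End(\Y)\cong\End(\A)^{h(G\times G)}$, and $HH_*(\Y)$
contains $H_*(\tr(g))$ as a direct summand.
\end{lemma}

\begin{proof}
An action is a map $BG\to B\Aut(\A)$. The fundamental group of the
target is the group of isomorphism classes of autoequivalences, its
second homotopy group is $HH^0(\A)^\times$, and its higher homotopy
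groups are $\Q$-vector spaces. The first obstruction to realizing the
homomorphism from $\Z/q$ defined by $g$ lies in
$H^3(\Z/q,HH^0(\A)^\times)$. On the standard periodic complexes,
inflation to $G$ is multiplication by $q$ in degree $3$, and the
coboundaries in this degree are the same for both groups. Since $q$
kills the cohomology of $\Z/q$, the obstruction vanishes for $G$. The
remaining obstructions lie in the higher cohomology of $G$ with
coefficients in $\Q$-vector spaces, and they vanish too.

Choose a DG model of $\A$ on which the action is strict. The crossed
product has the same objects and has morphisms $\bigoplus_{h\in
G}\Hom(M,hM')$, and we complete it under cones and summands. It is
proper and has a generator. Since $|G|$ is invertible, its diagonal
bimodule is a summand of the one induced from the diagonal of $\A$, so
it is smooth. The category $\End(\Y)=\Y^{opp}\otimes\Y$ is the crossed
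product of $\End(\A)$ by $G\times G$. It coincides with the category
of equivariant objects, because every equivariant object is a summand
of an induced one.

Finally, we have the standard decomposition \cite{GJ}
$$
HH_*(\Y)\cong\bigoplus_{h\in G}H_*(\tr(h))_G.
$$
The action of $h$ on its own trace $\tr(h)$ is a full rotation of the
cyclic bar construction, and it is homotopic to the identity. This is
an instance of the cyclic symmetry of a trace functor \cite{Ka}; an
explicit homotopy is the twisted Connes operator of \cite{GJ}. When
$h$ generates $G$, the whole group therefore acts trivially on
$H_*(\tr(h))$.
\end{proof}

\begin{theorem}\label{fix}
Let $\A$ be a saturated category over a field $k$ of characteristic
$0$, $\Z$-graded or $\Z/2$-graded, and assume that $[\id]$ is
divisible by a prime $p$ in $K_0(\End(\A))$. Let $g$ be an
autoequivalence such that $g^{p^r}$ is isomorphic to a shift for some
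$r\geq0$. Then $\tr(g)=0$.
\end{theorem}

\begin{proof}
Assume that $\tr(g)\neq0$. Tensoring with $\Lambda_k$ if necessary, we
may assume that $\A$ is $\Z/2$-graded, so that $[2]\cong\id$. If
$g^{p^r}\cong[1]$, replace $g$ with $g[1]$ when $p$ is odd, and
replace $r$ with $r+1$ when $p=2$. Now $g^{p^r}\cong\id$.

We reduce to $k=\Q$. The category $\A$ comes from a smooth and proper
category over $B[u,u^{-1}]$, where $B\subset k$ is finitely generated
over $\Q$. Formation of $\End$ commutes with base change, and $K_0$
commutes with filtered colimits. So after enlarging $B$, the functor
$g$, the isomorphism $g^{p^r}\cong\id$ and the divisibility of $[\id]$
are all defined over $B$. The trace of $g$ is then a perfect
$B[u,u^{-1}]$-module. After inverting an element of $B$, its homology
is free and non-zero. Specializing at a closed point, we may assume
that $k$ is a number field. Now regard $\A$ as a category over
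$\Lambda_\Q$. Since $k$ is \'etale over $\Q$, it remains saturated and
$\tr(g)$ does not change. The forgetful functor between the two
categories of endofunctors preserves $\id$, so $[\id]$ remains
divisible by $p$.

Let $G$ and $\Y$ be as in Lemma~\ref{cross}, with $q=p^r$. Then $G$ is
a $p$-group and $HH_*(\Y)\neq0$. The integer $p$ is invertible in the
ring spectrum $K(\End(\A)\otimes_\Q\Cp)$, so this spectrum is
$K(1)$-acyclic. Crossed products commute with extension of scalars,
and (D) gives
$$
L_{K(1)}K(\End(\Y)\otimes_\Q\Cp)\cong
\bigl(L_{K(1)}K(\End(\A)\otimes_\Q\Cp)\bigr)^{h(G\times G)}=0.
$$
By Proposition~\ref{key}, $HH_*(\Y)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(i)}]
If $[\id]$ were divisible by $p$, Theorem~\ref{fix} would give
$\tr(S^{-1})=0$. By \eqref{serre}, this forces $\A=0$.
\end{proof}

\section{Discussion}\label{disc}

The two halves of the paper limit each other quite precisely. In
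Theorem~\ref{fix}, the order of $g$ has to be a prime power, as the
inverse Serre functors of our phantoms show. Nor can one replace the
assumption on $[\id]$ with the vanishing of Hochschild homology. For
$n=p^r>1$, the category $\PP$ of Section~\ref{lg} has $HH_*(\PP)=0$
and $\tr(S^{-1})\neq0$. Proposition~\ref{nilp} and
Theorem~\ref{main}~(i) together show that for this category, the order
of $[\id]$ is a non-trivial power of $p$.

The main remaining question is whether a $\Z$-graded phantom can have
finite period. By Theorem~\ref{main}, the smallest candidate is $6$.
Our construction does not decide this. It rests on the fact that one
and the same functor $\gamma^*$ is a translation, hence unipotent in
$K$-theory, and a symmetry of the singularity, where it satisfies a
cyclotomic equation. We do not know a $\Z$-graded fractional
Calabi-Yau category on which both things happen.

Two other restrictions should be kept in mind. First,
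Theorem~\ref{main}~(i) concerns $K_0(\End(\A))$, and it does not
assert that $K_0(\A)$ itself is non-zero. Second, its proof uses a
valuation with residue characteristic $p$. Over a field of
characteristic different from both $0$ and $p$ there is no such
valuation, and we do not know whether the statement holds there.

\end{document}
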